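\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{zar}{Zariski's Theorem}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\title{The irregularity of cyclic multiple planes\\
through differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Naie's formula, which computes the
irregularity of a cyclic multiple plane from the multiplier ideals of a
branch curve transverse to the line at infinity. The structure theory
of cyclic coverings, local vanishing and the Kawamata--Viehweg--Nadel
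theorem are replaced by a change of variables, Stokes' formula and
Euler's identity.
\end{abstract}

\section*{Introduction}

Consider a curve $B\subset\PP^2$ of degree $b$, given by $f(x,y)=0$ in
the complement of a line $H_\infty$. Its $n$-cyclic multiple plane is
the closure in $\PP^3$ of the surface $z^n=f(x,y)$. We write $S$ for a
desingularization and $q(S)=h^1(S,\Oo_S)$ for the irregularity. Zariski
\cite{Za} found that $q(S)$ depends on the position of the singular
points of $B$.

\begin{zar}
Suppose that $B$ is irreducible, meets $H_\infty$ transversally and has
no singularities other than nodes and cusps. Let $Z$ be the set of
cusps. Then $q(S)=h^1(\PP^2,\Ii_Z(-3+5b/6))$ when $6$ divides
$\gcd(b,n)$, and $q(S)=0$ otherwise.
\end{zar}

Naie \cite[Theorem 2.1]{Na} extended this to arbitrary singularities by
means of the multiplier ideals $\Jj(\xi B)$. Our purpose is to give a
simpler proof of his result.

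\begin{main}[\ref{th:q}]
Suppose that $B$ meets $H_\infty$ transversally. Denote by $J(B,n)$ the
set of jumping numbers of $B$ in $(0,1)\cap\frac{1}{\gcd(b,n)}\ZZ$. Then
\[
  q(S)=\sum_{\xi\in J(B,n)}h^1\bigl(\PP^2,\Jj(\xi B)(-3+\xi b)\bigr).
\]
\end{main}

Formulae of this kind have been reached in three ways. The first is
Zariski's. He finds the adjoint conditions imposed by the cusps and
obtains, for his curves,
\begin{equation}\label{eq:sum}
  q(S)=\sum_{k=1}^{n-1}
  h^1\bigl(\PP^2,\Jj(\tfrac knB)(-3+\ceil{kb/n})\bigr).
\end{equation}
He then removes the superfluous terms by varying $n$, using his
topological theorem on coverings of prime power degree, which requires
$B$ to be irreducible. The second way, due to Libgober \cite{Li1,Li2},
goes through Alexander polynomials and ideals of quasiadjunction.

The third way works on a log resolution of $B$. It originates with
Esnault and Viehweg \cite{Es,EV} and is followed in \cite{LV,Va,Ar} and,
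in the language of Pardini \cite{Pa}, in \cite{Na}. It has since been
extended to abelian coverings in \cite[Corollary 1.13]{Bu} and
\cite{Na2}, and to partial resolutions in \cite{ACM}. It gives the
shortest earlier proof of the theorem known to us, which rests on Serre
duality and four further results: the computation of the eigensheaves
of a normalized cyclic covering with normal crossing branch divisor; the
rationality of the singularities of that covering; the local vanishing
theorem for multiplier ideals, which leads to (\ref{eq:sum}); and the
Kawamata--Viehweg--Nadel theorem, which removes the superfluous terms.

The proof below uses none of these four results, and never examines a
singular point of the multiple plane. It consists of three computations
with differential forms. A change of variables identifies the direct
image of $\omega_S$ on the plane. Stokes' formula identifies the $H^1$
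of this sheaf with the space of holomorphic $1$-forms on $S$. Euler's
identity shows that there is no such form in the $k$th eigenspace unless
$n$ divides $kb$. Hodge theory enters only through the classical facts
(\ref{eq:hodge}) about $1$-forms on a smooth projective surface.

\begin{rem}
Each computation has antecedents. Describing the direct image of
$\omega_S$ by square integrability goes back at least to Grauert and
Riemenschneider \cite{GR}, and Proposition \ref{p:two} is a form of the
adjoint conditions of \cite{Za,Li2}. Proposition \ref{p:one} also
follows from the vanishing theorem of \cite{GR} and the Hard Lefschetz
Theorem of de Cataldo and Migliorini \cite{CM}. We prove it directly by
the usual Hodge--Riemann positivity argument; see \cite[\S4]{GS} for a
similar dimension count. The conclusion of Proposition \ref{p:euler}
corresponds to Libgober's divisibility theorem at infinity \cite{Li1}.
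Its proof borrows the filtration by degree from the twisted de Rham
theory of Aomoto \cite{Ao} and Kita and Noumi \cite{KN}; twisted de Rham
cohomology was applied to Alexander polynomials by Kohno \cite{Ko}. The
idea of varying $n$ is Zariski's. What we believe to be new is the
observation that these elementary arguments together prove the whole
theorem.
\end{rem}

Section \ref{s:prel} fixes the model $S$ and recalls the definitions,
Section \ref{s:q} contains the proof, and Section \ref{s:appl}
illustrates it on two examples.

\paragraph{Notation and conventions.}
The ground field is $\CC$. Sheaves are algebraic, and so are global
holomorphic forms on a projective variety. Functions and forms on the
plane keep their names when pulled back to $S$. The homogeneous part of
degree $b$ of $f$ is denoted by $f_0$. Transversality means that
$H_\infty$ meets $B$ in $b$ distinct points, that is, that $f_0$ is
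square-free. Then $f$ is square-free too, and $z^n-f$ is irreducible.

\section{Preliminaries}\label{s:prel}

\subsection{Forms on a cyclic multiple plane}

The irregularity is a birational invariant of smooth projective
surfaces. We may therefore take for $S$ the minimal desingularization of
the normalization of $\PP^2$ in the field $\CC(x,y,z)$. The morphism
$\pi:S\to\PP^2$ is an unramified $n$-sheeted covering over the
complement of $B\cup H_\infty$. Since the minimal desingularization is
unique, the group $G$ of $n$th roots of unity acts on $S$, multiplying
$z$.

A rational form on $S$ can be written uniquely as
$\sum_{k=0}^{n-1}z^{-k}\eta_k$, where the $\eta_k$ are rational forms on
the plane. We say that $z^{-k}\eta_k$ has \emph{index} $k$. This is the
decomposition into eigenvectors of $G$, so both $\pi_*\omega_S$ and
$H^0(S,\Omega^1_S)$ split according to the index. Let $V_k$ be the space
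of holomorphic $1$-forms of index $k$.

As on every smooth projective surface, the global holomorphic $1$-forms
$\alpha$ satisfy
\begin{equation}\label{eq:hodge}
  d\alpha=0,\qquad\text{and}\qquad
  h^0(S,\Omega_S^1)=q(S)=h^1(S,\omega_S).
\end{equation}
The last two equalities are Hodge symmetry and Serre duality; see
\cite[Chapter IV]{BPV}.

\subsection{Multiplier ideals}

The function $|u|^{2a}$ is integrable near $0\in\CC$ if and only if
$a>-1$. Hence, for local coordinates $(u,v)$ on a smooth surface, a
meromorphic function $g$ and real numbers $a,c$,
\begin{equation}\label{eq:int}
  |g|^2|u|^{2a}|v|^{2c}\ \text{is locally integrable}
  \iff u^{\ceil a}v^{\ceil c}g\ \text{is holomorphic}.
\end{equation}
(For the direct implication, look at a general point of a polar curve.)
In particular, a rational $2$-form is regular exactly where it is
locally square integrable.

For a rational $\xi\geq0$ and a log resolution $\mu:Y\to\PP^2$ of $B$,
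the multiplier ideal is
$\Jj(\xi B)=\mu_*\Oo_Y(K_{Y|\PP^2}-\floor{\xi\mu^*B})\subset\Oo_{\PP^2}$.
Applying (\ref{eq:int}) on $Y$ gives its usual analytic description
\cite[\S9.3.D]{La}: its sections are the rational functions $g$ for
which $|g|^2|\psi|^{-2\xi}$ is locally integrable, $\psi$ being a local
equation of $B$. For $\xi<1$ it is trivial away from the singular points
of $B$. A rational $\xi>0$ is a \emph{jumping number} of $B$ if
$\Jj(\xi'B)\neq\Jj(\xi B)$ for all $\xi'<\xi$. Otherwise, as the ideals
decrease, $\Jj(\xi'B)=\Jj(\xi B)$ for all $\xi'<\xi$ close to $\xi$.

\section{The irregularity of cyclic multiple planes}\label{s:q}

\begin{thm}[Naie]\label{th:q}
Suppose that the plane curve $B$, of degree $b$, meets $H_\infty$
transversally. For $n\geq1$, denote by $J(B,n)$ the set of jumping
numbers of $B$ in $(0,1)\cap\frac{1}{\gcd(b,n)}\ZZ$. Then every
desingularization $S$ of the $n$-cyclic multiple plane satisfies
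\[
  q(S)=\sum_{\xi\in J(B,n)}h^1\bigl(\PP^2,\Jj(\xi B)(-3+\xi b)\bigr).
\]
\end{thm}

We prove three propositions under these hypotheses. The first two show
that the $k$th term of (\ref{eq:sum}) is $\dim V_k$, and the third gives
a condition for $V_k$ to vanish. In the propositions, $0\leq k<n$ and
$\xi=k/n$.

\begin{pro}\label{p:two}
The summand of index $k$ of $\pi_*\omega_S$ is
\[
  z^{-k}\,\Jj(\xi B)\otimes\omega_{\PP^2}(\ceil{\xi b}H_\infty)
  \simeq\Jj(\xi B)(-3+\ceil{\xi b}).
\]
\end{pro}

\begin{proof}
Let $\theta$ be a rational $2$-form on the plane and let
$U\subset\PP^2$ be open. The form $z^{-k}\theta$ is regular on
$\pi^{-1}U$ if and only if it is locally square integrable there. Now
$\pi$ is proper, it is an $n$-sheeted covering outside sets of measure
zero, and $|z|^k=|f|^\xi$. So the condition is that
$|f|^{-2\xi}\,\theta\wedge\bar\theta$ be locally integrable on $U$.

At a point of $\CC^2$, this says that $\theta$ is a section of
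$\Jj(\xi B)\otimes\omega_{\PP^2}$. At a point of $H_\infty$, by
transversality, $\Jj(\xi B)$ is trivial and there are coordinates in
which $H_\infty=\{u=0\}$ and $f$ is a unit times $u^{-b}$ or $u^{-b}v$.
Since $\ceil{-\xi}=0$, the condition says by (\ref{eq:int}) that
$u^{\ceil{\xi b}}\theta$ is holomorphic.
\end{proof}

\begin{pro}\label{p:one}
There is a $G$-equivariant isomorphism
$H^0(S,\Omega_S^1)\simeq H^1(\PP^2,\pi_*\omega_S)$.
\end{pro}

\begin{proof}
Let $U_i=\{x_i\neq0\}$, $i=0,1,2$, be the standard affine charts of
$\PP^2$. Then $H^1(\PP^2,\pi_*\omega_S)$ is the first \v Cech group of
$\omega_S$ for the open cover $(\pi^{-1}U_i)$. The first \v Cech group
of any open cover injects into $H^1(S,\omega_S)$, so by (\ref{eq:hodge})
its dimension is at most $h^0(S,\Omega^1_S)$. It is thus enough to show
that the equivariant linear map
\[
  H^0(S,\Omega_S^1)\longrightarrow H^1(\PP^2,\pi_*\omega_S),\qquad
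  \alpha\longmapsto\bigl[\,\alpha\wedge d\log(x_i/x_j)\,\bigr]
\]
is injective.

Suppose that $\alpha\wedge d\log(x_i/x_j)=\beta_j-\beta_i$, where
$\beta_i$ is a regular $2$-form on $\pi^{-1}U_i$. Put
$\varphi_i=\log\sum_l|x_l/x_i|^2$, so that
$\kappa=\sqrt{-1}\,\partial\bar\partial\varphi_i$ is the Fubini--Study
form. Since $\partial\varphi_j-\partial\varphi_i=d\log(x_i/x_j)$, the
forms $\alpha\wedge\partial\varphi_i-\beta_i$ glue to a $C^\infty$ form
$\gamma$ on $S$. As $\alpha$ and the $\beta_i$ are closed,
$d\gamma=\alpha\wedge\partial\bar\partial\varphi_i$, and Stokes' formula
gives
\[
  \int_S\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\kappa
  =-\int_Sd(\gamma\wedge\bar\alpha)=0.
\]
On the dense open set where $\pi$ is unramified, $\kappa$ is positive
definite, so the integrand is non-negative and vanishes there only at
the zeros of $\alpha$. Hence $\alpha=0$.
\end{proof}

\begin{pro}\label{p:euler}
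If $\xi b$ is not an integer, then $V_k=0$.
\end{pro}

\begin{proof}
Let $\alpha=z^{-k}\eta\in V_k$. The forms $\alpha\wedge dx$ and
$\alpha\wedge dy$ are regular over $\CC^2$, so by Proposition
\ref{p:two} the coefficients of $\eta$ are polynomials. We shall show
that \emph{every closed form $z^{-k}\eta$, with $\eta$ a polynomial
$1$-form, is the differential of a rational function $g$ on $S$}. This
suffices: a pole of $g$ is a pole of $dg$, so if $dg$ is holomorphic,
then $g$ is constant.

Give $x,y,dx,dy$ degree $1$. We argue by induction on the degree $w$ of
$\eta$, the case $\eta=0$ being trivial. Let $\eta_0$ be the part of
degree $w$. Closedness means $f\,d\eta=\xi\,df\wedge\eta$, which in
degree $b+w$ reads
\[
  f_0\,d\eta_0=\xi\,df_0\wedge\eta_0.
\]
Apply the contraction $\iota$ with $x\partial_x+y\partial_y$, and put
$r=\iota\eta_0$. Euler's identities $\iota\,df_0=bf_0$ and
$\iota\,d\eta_0=w\eta_0-dr$ yield
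\begin{equation}\label{eq:euler}
  (w-\xi b)f_0\,\eta_0=f_0\,dr-\xi r\,df_0.
\end{equation}
Since $\xi\neq0$, the polynomial $f_0$ divides $r\,df_0$; being
square-free, it divides $r$. Since $w\neq\xi b$, we may write
$r=(w-\xi b)f_0h$, and (\ref{eq:euler}) becomes
$\eta_0=d(f_0h)-\xi h\,df_0$, with $h$ a homogeneous polynomial of
degree $w-b$. On the other hand,
\[
  d(z^{-k}fh)=z^{-k}\bigl(d(fh)-\xi h\,df\bigr).
\]
Subtracting this exact form from $z^{-k}\eta$ cancels $\eta_0$ and
lowers the degree, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:q}]
For any rational $\xi\in[0,1)$, put
\[
  s(\xi)=h^1\bigl(\PP^2,\Jj(\xi B)(-3+\ceil{\xi b})\bigr).
\]
Propositions \ref{p:two} and \ref{p:one} give $\dim V_k=s(k/n)$. Since
$s(0)=h^1(\PP^2,\Oo_{\PP^2}(-3))=0$, it follows from (\ref{eq:hodge})
that
\[
  q(S)=\sum_{k=1}^{n-1}s(k/n).
\]
The function $s$ does not depend on $n$. Applying the three propositions
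to the multiple plane whose degree is the denominator of $\xi$, we find
that $s(\xi)=0$ for \emph{every} rational $\xi\in(0,1)$ with
$\xi b\notin\ZZ$.

Suppose next that $\xi b$ is a positive integer and that $\xi$ is not a
jumping number. Choose a rational $\xi'$ with $\xi-1/b<\xi'<\xi$ and
$\Jj(\xi'B)=\Jj(\xi B)$. Then $\ceil{\xi'b}=\xi b$ and
$\xi'b\notin\ZZ$, so $s(\xi)=s(\xi')=0$.

The only terms left come from the jumping numbers in
$\frac1n\ZZ\cap\frac1b\ZZ=\frac1{\gcd(b,n)}\ZZ$, and for these
$\ceil{\xi b}=\xi b$.
\end{proof}

\section{Applications}\label{s:appl}

Two examples show the role of the two divisions made in
(\ref{eq:euler}), by $w-\xi b$ and by $f_0$.

\subsection*{Zariski's example}

A node has no jumping number in $(0,1)$. A cusp has only $5/6$, at which
the multiplier ideal becomes the maximal ideal. Theorem \ref{th:q}
therefore contains Zariski's Theorem.

Take $f=g_2^3+g_3^2$, with $g_2$ and $g_3$ general polynomials of
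degrees $2$ and $3$, and take $n=6$. The six cusps lie on exactly one
conic, so $q(S)=\dim V_5=h^1(\PP^2,\Ii_Z(2))=1$. The functions
$X=g_2/z^2$ and $Y=g_3/z^3$ map $S$ to the elliptic curve $X^3+Y^2=1$,
and the holomorphic form $3\,dX/Y$ pulls back to the generator
\[
  z^{-5}(3g_3\,dg_2-2g_2\,dg_3)
\]
of $V_5$. Here $w=5=\xi b$, which is the one degree where the induction
in Proposition \ref{p:euler} stops.

\subsection*{A line at infinity in special position}

Take $f=x^3+1$ and $n=2$, so that $B$ consists of three lines meeting on
$H_\infty$. The surface $S$ is birational to the product of a line and
an elliptic curve, and $dx/z$ is a non-zero element of $V_1$, although
$\xi b=3/2$. Here $f_0=x^3$ divides $r\,df_0$ but does not divide $r=x$.
As $q(S)=1$ and $J(B,2)$ is empty, transversality cannot be dropped from
the theorem. This was already observed, with another example, in
\cite{Na}; the non-transverse case is treated in \cite{Na2}.

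\end{document}
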